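\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\ess}{ess}
\DeclareMathOperator{\pv}{p.v.}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title[Essential spectra of Neumann--Poincar\'e operators]{The possible essential spectra of the Neumann--Poincar\'e operator on planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to a homeomorphism of the spectral parameter, which sets occur as the essential spectrum of the Neumann--Poincar\'e operator on the energy space of a planar Lipschitz domain. They are $\{0\}$ and the symmetric compact subsets of $(-1,1)$ which accumulate at $0$. The restriction comes from a rigidity theorem: among all quasidisks, only the disk has a Neumann--Poincar\'e operator with closed range. Without any change of parameter, an essential spectrum of radius $\rho$ can be prescribed freely, subject to symmetry, outside an interval of length $O(\rho^3)$ about the origin. A universal bound on spectral gaps shows that the exponent $3$ is sharp.
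\end{abstract}

\maketitle

\section{Introduction}

In his memoir of 1897 on Neumann's method \cite{Poincare}, Poincar\'e proposed to compare the interior and exterior energies of the potentials carried by the boundary of a domain. The critical values of his quotient are, in present terms, the spectrum of the Neumann--Poincar\'e (NP) operator $K$ on the energy space \cite{KPS}. For a smooth boundary $K$ is compact, and its essential spectrum is $\{0\}$. Carleman's thesis \cite{Carleman} showed that corners call for a different theory. A century later Perfekt and Putinar \cite{PP17} found the essential spectrum of a curvilinear polygon with angles $\alpha_j$. It is the symmetric interval of radius $\max_j|1-\alpha_j/\pi|$.

Much has been learned since about particular singularities. The interval can be obtained from explicit Weyl sequences \cite{BZ}. It carries no singular continuous spectrum \cite{Perfekt}, although it may contain eigenvalues \cite{LS}. There are descriptions of the essential spectrum for polyhedra \cite{LP}, for planar cusps \cite{Jung}, and for self-similar chains of inclusions \cite{Ruiz}. On $L^2(\partial\Omega)$ the operator behaves quite differently, and Kenig's spectral radius conjecture for Lipschitz domains has recently been disproved \cite{CS}. We shall be concerned only with the energy space.

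These works leave open what the essential spectrum of a general Lipschitz domain can look like. For the Neumann Laplacian on bounded domains the corresponding question was answered by Hempel, Seco and Simon \cite{HSS}: every closed subset of $[0,\infty)$ occurs. For the planar NP operator one knows that the spectrum is symmetric about the origin. One also has Shapiro's theorem \cite{Shapiro, KPS} that $K$ has finite rank only for the disk. That theorem says nothing about the essential spectrum; it does not exclude, for instance, a set such as $\{-\frac12,0,\frac12\}$. The recent inverse spectral results of Ammari and Colbrook \cite{AC} deal with the eigenvalues of analytic curves.

In this paper we answer the question up to a change of the spectral parameter. \emph{A nonempty compact set $\Sigma\subset(-1,1)$ is carried by an odd increasing homeomorphism onto the essential spectrum of a planar Lipschitz domain if and only if $\Sigma=-\Sigma$, and $\Sigma$ either equals $\{0\}$ or accumulates at $0$} (Theorem~\ref{thm:main}). Thus Cantor sets occur, whereas no finite set other than $\{0\}$ does. The necessity rests on an extension of Shapiro's theorem from finite rank to closed range, valid for all quasidisks (Theorem~\ref{thm:disk}).

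The homeomorphism cannot be omitted, and we find the order of magnitude of the obstruction. If the spectrum, or the essential spectrum, has radius $0<\rho\le\frac12$, then it meets $[c\rho^3,\rho/2]$ (Theorem~\ref{thm:gap}). On the other hand, every symmetric compact set of radius $\rho<1$ which contains $[0,\min(\rho^2,C\rho^3)]$ is exactly an essential spectrum (Theorem~\ref{thm:main}). Here $c$ and $C$ are positive absolute constants.

Let us indicate the method and its sources. The continuous elements of the kernel of $K$ form an algebra. They are the solutions of the matching problem of Ebenfelt, Khavinson and Shapiro \cite{EKS}. We compare the two sides of the curve through this algebra by the argument principle, in the manner of Wermer \cite{Wermer}. When $K$ has closed range, we can also produce elements of the algebra with prescribed zeros by exponentiation, as in the proof of Abel's theorem. This forces the two sides to be mirror images of each other. The exponent $3$ comes from a residue which survives at third order when the kernel is only approximate. The examples are built from sparse copies of analytic curves, a device familiar from \cite{HSS}. The difficulty is that each copy brings infinitely many eigenvalues, all of which have to be controlled.

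\section{Preliminaries}

Throughout, $\Omega\subset\C$ is a bounded quasidisk. Every bounded Lipschitz domain with connected boundary is one. We refer to \cite{AIM} for standard facts on quasiconformal maps. Let $\D$ be the unit disk and $\T$ its boundary, and let $\D_e$, $\Omega_e$ be the exteriors of $\D$, $\Omega$ in the sphere. Choose Riemann maps $\varphi\colon\D\to\Omega$ and $\varphi_e\colon\D_e\to\Omega_e$, with no normalization. The welding $h=\varphi_e^{-1}\circ\varphi$ is a quasisymmetric homeomorphism of $\T$, and every such homeomorphism arises in this way.

We use $\varphi$ to identify the energy space of $\partial\Omega$ with $H^{1/2}(\T)/\C$, and put
\[
\|f\|^2=\sum_n|n||\hat f(n)|^2,\qquad
\omega(f,g)=\frac1{2\pi i}\int_\T f\,dg=\sum_n n\hat f(-n)\hat g(n).
\]
Composition with $h$ is an isomorphism which preserves $\omega$ \cite{NS}. Up to a common factor, the interior and exterior energies of $f$ are $\|f\|^2$ and $\|f\circ h^{-1}\|^2=\langle Bf,f\rangle$, where $B$ is positive and invertible. The NP operator is
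\[
K=(B-I)(B+I)^{-1}.
\]
For Lipschitz domains this is the double-layer operator of \cite{PP17}, acting modulo constants; see \cite{KPS} and \cite[Section 3]{PP14}. It is self-adjoint and $\|K\|<1$. It is M\"obius invariant, and it changes sign when the two sides of the curve are interchanged.

Let $\cD$ be the Dirichlet space, that is, the subspace of positive frequencies, and let $\cD_h=\{g\circ h:g\in\cD\}$. Let $J$ be $1$ on $\cD$ and $-1$ on $\overline{\cD}$, and define $J_h$ in the same way from $\cD_h$. Since $\langle f,g\rangle=\omega(\bar g,Jf)$ and $\langle Bf,g\rangle=\omega(\bar g,J_hf)$, we have $B=JJ_h$. Hence $JBJ=B^{-1}$ and $JK=-KJ$. Thus $G=-K|_{\cD}$ maps $\cD$ into $\overline{\cD}$, and
\[
\sigma(K)=\pm\sigma(|G|),\qquad \sigma_{\ess}(K)=\pm\sigma_{\ess}(|G|).
\]
For $f\in\cD$ and $g\in\overline{\cD}$, the equation $B(f+g)=f-g$ is equivalent to $g=Gf$. Therefore $\cD_h$ is the graph of $G$. As $\omega$ vanishes on each of $\cD$, $\overline{\cD}$ and $\cD_h$, we get $\omega(Gf,g)=\omega(Gg,f)$, and so
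\begin{equation}\label{eq:range}
\operatorname{clos}G\cD=\{b\in\overline{\cD}:\ \omega(x,b)=0\text{ for all }x\in\ker G\}.
\end{equation}

We need two classical realizations of $G$. The first is the anti-linear Ahlfors--Beurling operator on the Bergman space $L^2_a(U)$ of a domain $U$,
\[
T_Uf(z)=\frac1\pi\pv\int_U\frac{\overline{f(\zeta)}}{(\zeta-z)^2}\,dA(\zeta).
\]
It vanishes for disks and half-planes. If $\psi$ is conformal on $U$, a change of variables gives the unitary equivalence \cite{BS}
\begin{equation}\label{eq:cocycle}
T_{\psi(U)}\cong T_U+L_\psi,\qquad
L_\psi f(z)=\frac1\pi\int_U l_\psi(z,\zeta)\overline{f(\zeta)}\,dA(\zeta),
\end{equation}
where $l_\psi(z,\zeta)=\partial_z\partial_\zeta\log\frac{\psi(z)-\psi(\zeta)}{z-\zeta}$. In the monomial basis, the matrix of $L_\varphi$ is the Grunsky matrix of $\varphi$. Up to sign and conjugation this is also the matrix of $G$, because the graph of the Grunsky operator is the pull-back of the Dirichlet space of $\Omega_e$ \cite[Section 5]{SS}. Thus $|G|$ may be replaced by $|T_\Omega|=(T_\Omega^2)^{1/2}$ in all spectral questions.

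For the second realization, let $w\colon\D\to\D$ be a quasiconformal extension of $h$, with dilatation $\mu$, and set $\mu=0$ off $\D$. Call $g\circ w$ \emph{$\mu$-holomorphic} if $g$ is holomorphic. Then $\cD_h$ consists of the traces of the $\mu$-holomorphic functions in $W^{1,2}=W^{1,2}(\D)$. Let $\cC$ be the Cauchy transform, $\bar\partial\cC=I$, and let $S=\partial\cC$. For holomorphic $f\in W^{1,2}$ put
\begin{equation}\label{eq:tilde}
\tilde f=f+\cC(I-\mu S)^{-1}\mu f'.
\end{equation}
Then $\tilde f$ is $\mu$-holomorphic. The last term is holomorphic in $\D_e$ and vanishes at $\infty$, so its trace is $Gf$. Identifying $\cD$ and $\overline{\cD}$ with $L^2_a(\D)$ and $L^2_a(\D_e)$ by differentiation, we obtain
\begin{equation}\label{eq:G}
G=1_{\D_e}S(I-\mu S)^{-1}\mu P,
\end{equation}
where $P$ is the Bergman projection of $\D$. In particular $\|K\|\le2\|\mu\|_\infty$, since also $\|K\|<1$. If $\|\mu\|_\infty\le k<1$, then $G$ and $G^*$ have norm $O(\|\mu\|_\infty)$ on $L^p$ for all $p$ in a neighborhood of $2$ depending only on $k$.

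Two choices of $w$ will be used. The first entry of the Grunsky matrix is one sixth of the Schwarzian derivative $\{\varphi,0\}$, so $(1-|z|^2)^2|\{\varphi,z\}|\le6\|K\|$ by M\"obius invariance. If $\|K\|<1/3$, the Ahlfors--Weill theorem \cite{AW} therefore gives an extension with
\begin{equation}\label{eq:AW}
\mu(z)=-\tfrac12(1-|z|^2)^2\,\overline{\{\varphi,z\}},\qquad \|\mu\|_\infty\le3\|K\|.
\end{equation}

The other choice is the Douady--Earle extension \cite[Propositions 2 and 7, Corollary 2]{DE}. It commutes with automorphisms of $\D$, and its dilatation converges pointwise when $h$ converges uniformly to a homeomorphism. If $h$ has some $Q$-quasiconformal extension, then the maximal dilatation of the Douady--Earle extension is bounded in terms of $Q$, and by $Q^4$ for $Q$ near $1$. If $\|K\|\le\rho<1$, then $h$ distorts energies, and hence moduli of quadrilaterals, by at most $(1+\rho)/(1-\rho)$, so $Q$ can be bounded in terms of $\rho$ \cite{BA}. Together with \eqref{eq:AW}, this gives for the Douady--Earle extension
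\begin{equation}\label{eq:DE}
\|\mu\|_\infty\le k(\rho)<1,\qquad \|\mu\|_\infty\le C\|K\|,
\end{equation}
with $C$ absolute.

The spectral inclusion in the next lemma is a conformal form of the usual blow-up argument; compare \cite{PP14, Jung}.

\begin{lem}\label{lem:limits}
\textup{(i)} Let $\Omega_n$ be quasidisks such that $\|K_n\|$ stays in a compact subset of $(0,1)$. Then there is a quasidisk $\Omega'$ with $K'\ne0$ such that, along a subsequence, every point of $\sigma(K')$ is a limit of points of $\sigma(K_n)$.

\textup{(ii)} For every quasidisk $\Omega$ there is a quasidisk $\Omega'$ with $\sigma(K')\subset\sigma_{\ess}(K)$ and $\|K'\|\ge c\|K\|_{\ess}$, where $c>0$ is absolute.
\end{lem}
\begin{proof}
We use Douady--Earle extensions. In (i), choose the Riemann maps so that $|\mu_n(0)|\ge\|\mu_n\|_\infty/2$ and $w_n(0)=0$. By \eqref{eq:DE}, a subsequence of the weldings converges uniformly to the welding of a quasidisk $\Omega'$, and then $\mu_n\to\mu'$ pointwise. By \eqref{eq:G}, $G_n^*G_n\to G'^*G'$ strongly, which gives the claim on the spectra. Since $\mu'(0)\neq0$, \eqref{eq:DE} shows that $K'\ne0$.

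For (ii), let $\beta=\limsup_{|z|\to1}|\mu(z)|$. Suppose that unit vectors $g_n$ tend weakly to $0$ in $L^2_a(\D)$. Since the kernel of $S$ is smooth off the diagonal, induction on $j$ shows that $(\mu S)^j\mu g_n\to0$ in $L^2_{\rm loc}(\D)$ and that $\limsup_n\|(\mu S)^j\mu g_n\|_2\le\beta^{j+1}$. Hence $\|K\|_{\ess}\le\min(1,\beta/(1-\beta))\le2\beta$.

Choose automorphisms $\tau_n$ of $\D$ with $|\tau_n(0)|\to1$ and $|\mu(\tau_n(0))|\to\beta$, and pass to a limit as above, using the Riemann maps $\varphi\circ\tau_n$. Then $|\mu'(0)|=\beta$, so $\|K'\|\ge\beta/C$. Moreover $G'^*G'$ is the strong limit of $U_nG^*GU_n^*$, where the unitary operators $U_nf=f\circ\tau_n$ tend weakly to $0$. Applying $U_n^*$ to approximate eigenvectors of $G'^*G'$, we obtain singular sequences for $G^*G$.
\end{proof}

A spectral gap yields a little extra regularity.

\begin{lem}\label{lem:Lp}
Let $A$ be a positive operator on $L^2(\D)$, of norm at most $N$ on both $L^2$ and $L^{p_1}$, where $p_1>2$. Suppose that $\sigma(A)\cap(a/2,a)=\emptyset$, where $0<a<N$. Then the spectral projection of $A$ for $[0,a/2]$, and the inverse of $A$ on the complementary subspace (extended by zero), are bounded on $L^p$ for $2\le p\le p_0$. The bounds and the exponent $p_0>2$ depend only on $a,N,p_1$.
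\end{lem}
\begin{proof}
Each operator is $\Phi(A)$ for a function $\Phi$ holomorphic near $E=[0,a/2]\cup[a,N]$. By the Bernstein--Walsh theorem there are polynomials $Q_j$ of degree at most $j$ with $\sup_E|\Phi-Q_j|\le C\theta^j$, where $\theta<1$. Their coefficients grow at most exponentially in $j$. So $(Q_{j+1}-Q_j)(A)$ has norm $O(\theta^j)$ on $L^2$ and $O(C^j)$ on $L^{p_1}$. By the Riesz--Thorin theorem its norms on $L^p$ are summable for $p$ near $2$.
\end{proof}

Finally we record the argument principle in the form that we need. Let $F\in W^{1,2}\cap C(\overline\D)$ have no zeros on $\T$, and write $F=z^ne^b$ there. For $y\in W^{1,2}$ put
\[
\frac1{2\pi i}\int_\T y\,\frac{dF}F=n\hat y(0)+\omega(y,b)=\frac1{2\pi i}\int_\D d(\chi y)\wedge\frac{dF}F,
\]
where $\chi$ is any cut-off function equal to $1$ near $\T$ and supported in an annulus free of zeros of $F$. The middle expression depends only on the traces. The last is invariant under the change of variables $w$. Hence, if $F$ and $y$ are both holomorphic, or both $\mu$-holomorphic, then
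\begin{equation}\label{eq:residue}
\frac1{2\pi i}\int_\T y\,\frac{dF}F=\sum_{F(q)=0}y(q),
\end{equation}
the zeros being counted with multiplicity.

\section{The Disk}

For a disk, $K=0$. In this section we prove that the spectrum of every other quasidisk accumulates at the origin.

\begin{thm}\label{thm:disk}
If the NP operator of a quasidisk $\Omega$ has closed range, that is, if $0$ is not an accumulation point of $\sigma(K)$, then $\Omega$ is a disk.
\end{thm}
\begin{rem}
The size of the kernel alone does not single out the disk. It has infinite dimension for every smooth lemniscate \cite{EKS}.
\end{rem}

Assume for the rest of the section that $G$ has closed range, and fix an extension $w$. Let $\cA$ be the set of holomorphic $x\in W^{1,2}\cap C(\overline\D)$ with $Gx=0$, constants included. For $x\in\cA$ the function $\tilde x$ of \eqref{eq:tilde} has the same boundary values as $x$, and is therefore continuous on $\overline\D$. Seen on $\partial\Omega$, the elements of $\cA$ are the continuous functions which extend, with finite energy, holomorphically to $\Omega$ and anti-holomorphically to $\Omega_e$. So $\cA$ is an algebra and $x\mapsto\tilde x$ is multiplicative. By Lemma~\ref{lem:Lp}, applied to $G^*G$, the projections of polynomials onto $\ker G$ lie in $W^{1,p}\subset C(\overline\D)$ for some $p>2$. Hence $\cA\cap W^{1,p}$ is dense in $\ker G$.

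For $a,q\in\overline\D$, we call $q$ a \emph{partner} of $a$ if $x(a)=\tilde x(q)$ for all $x\in\cA$. This is a closed relation.

\begin{lem}\label{lem:abel}
Let $q\in\D$ be a partner of $a\in\D$. Then there is $F\in\cA$ such that
\[
F=(z-a)e^f,\qquad \tilde F=(w-w(q))e^g,
\]
with $f,g\in C(\overline\D)$. If $\tau(z)=(z-q)/(1-\bar qz)$, then for $z_1,z_2\in\overline\D$, $z_2\neq a$,
\begin{equation}\label{eq:ratio}
\left|\frac{F(z_1)}{F(z_2)}\right|\le
\left|\frac{\tau(z_1)-\tau(a)}{\tau(z_2)-\tau(a)}\right|
\exp\left(C\,\frac{|\tau(z_1)-\tau(z_2)|^\alpha}{(1-|\tau(a)|)^\alpha}\right),
\end{equation}
where $C$ and $\alpha>0$ do not depend on $a$ and $q$.
\end{lem}
\begin{proof}
A change of Riemann maps alters neither $\|\mu\|_\infty$ nor $\sigma(|G|)$, so we may assume that $q=w(q)=0$. Fix $p>2$ close to $2$, depending only on these data, and let $\alpha=1-2/p$. The map $w$ extends by reflection to a quasiconformal map of the sphere fixing $0$ and $\infty$. Hence $w$ is bounded in $W^{1,p}$, and $|w|$ is bounded below on $|z|\ge1/2$, in terms of $\|\mu\|_\infty$. On $\T$ consider
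\[
b=\log\frac{z-a}{w}=\log\frac zw+\log(1-a\bar z).
\]
Cutting off the first term on the right, we extend $b$ to $\D$ with $\|\nabla b\|_p\le C(1-|a|)^{-\alpha}$. Write $b=b_++b_-$, where $b_-=\cC(1_\D\bar\partial b)$. Then $b_+$ is holomorphic in $\D$, $b_-$ is holomorphic in $\D_e$, and their gradients obey the same bound.

By \eqref{eq:residue}, $\omega(x,b_-)=\omega(x,b)=x(a)-\tilde x(0)=0$ for all $x\in\cA$. By density and \eqref{eq:range}, $b_-=Gf_0$ for some $f_0$ orthogonal to $\ker G$. Since $G^*Gf_0=G^*b_-$, Lemma~\ref{lem:Lp} gives $\|f_0'\|_p\le C(1-|a|)^{-\alpha}$. Put $g=\tilde f_0$ and $f=f_0-b_+$. On $\T$ we have $g-f=b$, that is, $(z-a)e^f=we^g$. So $F=(z-a)e^f$ belongs to $\cA$ and $\tilde F=we^g$. Morrey's inequality $|f(z_1)-f(z_2)|\le C\|f'\|_p|z_1-z_2|^\alpha$ gives \eqref{eq:ratio}.
\end{proof}

\begin{lem}\label{lem:partner}
Every $a\in\D$ has exactly one partner in $\overline\D$, and $\cA$ separates the points of $\D$.
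\end{lem}
\begin{proof}
If $\cA$ contained only constants, any two points would be partners, and Lemma~\ref{lem:abel} would give a contradiction. So there is a non-constant $x\in\cA\cap W^{1,p}$. Since $p>2$, the set $x(\T)$ has area zero. For $\zeta\notin x(\T)$, formula \eqref{eq:residue} gives
\[
\sum_{x(a)=\zeta}y(a)=\sum_{\tilde x(q)=\zeta}\tilde y(q),\qquad y\in\cA.
\]
Distinct characters of an algebra are linearly independent. Hence each $a$ on the left has a partner $q$ on the right. As $x$ is an open map, the set $U$ of points of $\D$ with a partner in $\D$ is dense.

If $a\in U$, the function of Lemma~\ref{lem:abel} shows that $a$ has no second partner, and it separates $a$ from all other points.

Let $a\in\D\setminus U$. Take $a_n\in U$ tending to $a$, with partners $q_n\to\xi$ and corresponding functions $F_n$, $\tau_n$. Then $\xi$ is a partner of $a$, so $\xi\in\T$. Fix $z\in\overline\D\setminus\{a,\xi\}$. The three quantities
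\[
|\tau_n(a)-\tau_n(z)|,\qquad |\tau_n(z)-\tau_n(a_n)|,\qquad 1-|\tau_n(a_n)|
\]
are comparable to $1-|q_n|$, whereas $|\tau_n(a)-\tau_n(a_n)|=o(1-|q_n|)$. By \eqref{eq:ratio}, $F_n(a)/F_n(z)\to0$. Thus $\cA$ separates $a$ from every such $z$. Any partner of $a$ lies on $\T$, where $y=\tilde y$ for all $y\in\cA$, and must therefore equal $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disk}]
Let $\psi(a)$ be the partner of $a$. The map $\psi\colon\D\to\overline\D$ is injective, and it is continuous because its graph is closed. By invariance of domain, $\psi(\D)$ is open in $\C$, so $\psi(\D)\subset\D$. Interchanging the two sides of $\partial\Omega$ preserves the hypothesis and replaces $\cA$ by its complex conjugate. Hence $\psi(\D)=\D$.

With $F$ as in Lemma~\ref{lem:abel} we have $F=\tilde F\circ\psi$, and $\tilde F\circ w^{-1}$ is holomorphic with a simple zero at $w(\psi(a))$. So $w\circ\psi$ is holomorphic near each point $a$, and is thus an automorphism of $\D$. In particular $\psi$ extends to an orientation-preserving homeomorphism of $\overline\D$, and $F\circ\psi=F$ on $\T$.

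Write $F(e^{it})=e^{\Lambda(t)}$, with $\Lambda$ continuous and $\Lambda(t+2\pi)=\Lambda(t)+2\pi i$. We can lift $\psi|_\T$ to an increasing map $\Psi$ of $\R$ with $\Lambda\circ\Psi=\Lambda$. The orbits of $\Psi$ are monotone, and they are bounded because $\Lambda$ is proper. If $\Psi(t_0)\ne t_0$, the orbits of all points between $t_0$ and $\Psi(t_0)$ have the same limit. Then $F$ is constant on an arc, which is impossible.

So $\psi$ is the identity on $\T$, and $h=w\circ\psi|_\T$ is a M\"obius map. The maps $\varphi$ and $\varphi_e\circ h$ now combine into a conformal automorphism of the sphere, and $\Omega$ is a disk.
\end{proof}

\section{Gaps in the spectrum}

We next make Theorem~\ref{thm:disk} quantitative.

\begin{thm}\label{thm:gap}
For every $0<\eta<1$ there is $c>0$ with the following property. Let $\Sigma$ be the spectrum or the essential spectrum of the NP operator of a quasidisk, and suppose that $\rho=\max\Sigma$ satisfies $0<\rho\le1-\eta$. Then
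\[
\Sigma\cap[c\rho^3,\eta\rho]\ne\emptyset.
\]
\end{thm}
\begin{rem}
If $K$ is compact, with positive eigenvalues $\frac12\ge\lambda_1\ge\lambda_2\ge\cdots$, it follows that $\lambda_2\ge c\lambda_1^3$. Lemma~\ref{lem:cubic} below shows that the exponent is optimal.
\end{rem}

The main case is that of small $\rho$, and we begin with the linearization of \eqref{eq:G}. Call $\nu\in L^\infty(\D)$ \emph{harmonic} if $(1-|z|^2)^{-2}\bar\nu$ is holomorphic, and put
\[
H_\nu=1_{\D_e}S\nu P,\qquad v=\cC\nu.
\]
Under the pairing $\omega$, the operator $H_\nu$ corresponds to the symmetric form $\frac1\pi\int_\D\nu g_1g_2\,dA$ on $L^2_a(\D)$. So \eqref{eq:range} holds for $H_\nu$ too.

\begin{lem}\label{lem:linear}
Let $\nu$ be harmonic, and suppose that $H_\nu\ne0$ has closed range. Let $I_\nu$ be its kernel in $L^2_a(\D)$. Then there is a meromorphic function $M$ on $\D$ such that
\begin{equation}\label{eq:M}
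\cC(\nu g)=(v+M)g,\qquad g\in I_\nu.
\end{equation}
It has at least one pole. If $a$ is a pole of order $m$, there is $x=(z-a)^{m+1}e^f$, with $f\in W^{1,p}$ holomorphic and $p>2$, such that $x'$ and $(z-a)x'$ belong to $I_\nu$.
\end{lem}
\begin{proof}
The space $I_\nu$ consists of those $g$ for which $\int\nu gb\,dA=0$ for all $b\in L^2_a$. It is invariant under multiplication by $z$. Suppose that, for some $a\in\D$, $m\ge0$ and $c\in\C$,
\begin{equation}\label{eq:jet}
\ell(g):=c\,g^{(m)}(a)-\int_\D\frac{\nu g}{z-a}\,dA=0\qquad\text{for all }g\in I_\nu.
\end{equation}
By the mean value property, $\ell$ is given on $L^2_a$ by integration against a bounded function. By \eqref{eq:range} and Lemma~\ref{lem:Lp}, there is a holomorphic $f\in W^{1,p}$ with $\int\nu f'g\,dA=(m+1)\ell(g)$ for all $g\in L^2_a$. Put $x=(z-a)^{m+1}e^f$ and insert $g=xb$. We get $\int\nu x'b\,dA=0$, so $x'\in I_\nu$. In particular $I_\nu\neq\{0\}$ whenever $H_\nu$ has closed range, since otherwise \eqref{eq:jet} would hold trivially.

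For $g\in I_\nu$, the function $\cC(\nu g)$ vanishes on $\D_e$. It is the solution in $W^{1,2}_0(\D)$ of $\bar\partial u=\nu g$. If $g_1,g_2\in I_\nu$, then $g_2\cC(\nu g_1)-g_1\cC(\nu g_2)$ is holomorphic in $\D$. By Hardy's inequality it is integrable against $(1-|z|)^{-1}dA$, so it vanishes. As $\cC(\nu g)-vg$ is holomorphic in $\D$, we obtain \eqref{eq:M}.

If $M$ has a pole of order $m$ at $a$, then every $g\in I_\nu$ vanishes to order $m$ there. Evaluating \eqref{eq:M} at $a$ gives \eqref{eq:jet}, and hence the function $x$.

Suppose finally that $M$ has no poles, and let $Z=v+M$, so that $\bar\partial Z=\nu$. We claim that $|Z|\le C(1-|z|)$. If not, there are automorphisms $\tau_j$ of $\D$ such that $Z_j=(Z\circ\tau_j)/\tau_j'$ satisfies $Z_j(0)\to\infty$. The functions $\nu_j=(\nu\circ\tau_j)\overline{\tau_j'}/\tau_j'$ are harmonic, $|H_{\nu_j}|$ is unitarily equivalent to $|H_\nu|$, and $\cC(\nu_jg)=Z_jg$ on $I_{\nu_j}$.

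Along a subsequence $\nu_j\to\nu_\infty$ pointwise, so $H_{\nu_j}^*H_{\nu_j}$ converges strongly. The common spectral gap shows that $H_{\nu_\infty}$ has closed range and that the projections onto the kernels converge strongly. Since $I_{\nu_\infty}\ne\{0\}$, there are $g_j\in I_{\nu_j}$ converging in $L^2$ to some $g\ne0$. On a circle $|z|=t$ free of zeros of $g$, the functions $Z_j=\cC(\nu_jg_j)/g_j$ are uniformly bounded. But $Z_j-\cC\nu_j$ is holomorphic and $\cC\nu_j$ is uniformly bounded. So $Z_j(0)$ is bounded, a contradiction which proves the claim.

Stokes' theorem now gives $\int\nu Q\,dA=\int\bar\partial(ZQ)\,dA=0$ for every polynomial $Q$. Thus $H_\nu=0$, contrary to assumption.
\end{proof}

The next lemma is local, and it is the source of the exponent $3$.

\begin{lem}\label{lem:local}
Let $x,y$ be holomorphic and $M$ meromorphic in a disk about $0$, and let $\gamma$ be a concentric circle in this disk. Suppose that $y'=zx'$, and that $0$ is the only zero of $x'$ and the only pole of $M$, both of order $m\ge1$. Let $0<r_n\to0$, and let $x_n,y_n,\hat x_n,\hat y_n$ be holomorphic functions such that, locally uniformly, $x_n\to x$, $y_n\to y$, and
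\begin{equation}\label{eq:hat}
\hat x_n=x_n+r_nMx'+o(r_n),\qquad \hat y_n=y_n+r_nMy'+o(r_n).
\end{equation}
Put $s_n=y_n'/x_n'$ and $\hat s_n=\hat y_n'/\hat x_n'$. Then there is a polynomial $\Phi$ for which
\[
\Delta_n(\Phi)=\int_\gamma\Phi(\hat s_n)\,d\hat x_n-\int_\gamma\Phi(s_n)\,dx_n
\]
is not $o(r_n^3)$.
\end{lem}
\begin{proof}
Assume the contrary. Near $\gamma$ we have $s_n\to z$ and $\hat s_n=s_n+r_nM+o(r_n)$. Write $s_n=e_n+R_n$, where $e_n$ is holomorphic inside $\gamma$ and $R_n$ is the sum of the principal parts of $s_n$ there. The poles lie among the $m$ zeros of $x_n'$, which tend to $0$, and $R_nx_n'$ is holomorphic. Write $\hat s_n=\hat e_n+\hat R_n$ in the same way. If $M_0$ is the principal part of $M$, then on $\gamma$
\begin{equation}\label{eq:split}
e_n\to z,\qquad \hat e_n-e_n=O(r_n),\qquad \hat R_n-R_n=r_nM_0+o(r_n).
\end{equation}
Let $\varepsilon_n$ be the larger of $\max_\gamma|R_n|$ and $\max_\gamma|\hat R_n|$. Then $\varepsilon_n\to0$ and $r_n=O(\varepsilon_n)$. Along a subsequence, $R_n/\varepsilon_n\to R$ and $\hat R_n/\varepsilon_n\to\hat R$, where $R$ and $\hat R$ are polynomials in $1/z$ without constant term, not both zero.

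Expand $\Phi(e_n+R_n)$ in powers of $R_n$. The first two terms contribute nothing to the integral, by Cauchy's theorem. Hence
\begin{equation}\label{eq:taylor}
\int_\gamma\Phi(s_n)\,dx_n=\int_\gamma R_n^2\int_0^1(1-t)\Phi''(e_n+tR_n)\,dt\,dx_n,
\end{equation}
and similarly with hats. Subtracting and using \eqref{eq:split}, we find that
\[
0=\lim_{n}\frac{\Delta_n(\Phi)}{\varepsilon_nr_n}=\frac12\int_\gamma\Phi''(z)(R+\hat R)M_0x'\,dz
\]
for every $\Phi$. Since $M_0x'$ is holomorphic and nonzero at $0$, this forces $R+\hat R=0$. Then $\hat R-R\ne0$, so $\varepsilon_n=O(r_n)$, and \eqref{eq:split} gives
\[
\hat R_n=\tfrac12r_nM_0+o(r_n),\qquad R_n=-\tfrac12r_nM_0+o(r_n).
\]

Let $z_{n,i}$ and $\hat z_{n,i}$ be the zeros of $x_n'$ and $\hat x_n'$ inside $\gamma$. Define $\Phi_n$ by $\Phi_n(0)=\Phi_n'(0)=0$ and
\[
\Phi_n''(t)=\prod_{i=1}^m\bigl(t-e_n(z_{n,i})\bigr)\bigl(t-\hat e_n(\hat z_{n,i})\bigr).
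\]
These polynomials have fixed degree and $\Phi_n''\to t^{2m}$, so $\Delta_n(\Phi_n)=o(r_n^3)$. On the other hand, $\Phi_n''(e_n)R_n^2x_n'$ is holomorphic inside $\gamma$, and so is its counterpart with hats. The quadratic terms in \eqref{eq:taylor} therefore vanish, and the cubic terms give
\[
\Delta_n(\Phi_n)=\frac{m\,r_n^3}{12}\int_\gamma z^{2m-1}M_0^3\,x'\,dz+o(r_n^3).
\]
The integrand has a pole of order exactly one at $0$, so the integral is nonzero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Lemma~\ref{lem:limits}(ii) it suffices to treat $\Sigma=\sigma(K)$. If the theorem fails, there are quasidisks with $0<\rho_n=\|K_n\|\le1-\eta$ and
\[
\sigma(|G_n|)\cap[\delta_n,\eta\rho_n]=\emptyset,\qquad\delta_n=\rho_n^3/n.
\]
Lemma~\ref{lem:limits}(i) and Theorem~\ref{thm:disk} show that $\rho_n\to0$.

Use the extensions \eqref{eq:AW} and put $r_n=\|\mu_n\|_\infty$, so that $\rho_n/2\le r_n\le3\rho_n$. Choose the Riemann maps so that $|\mu_n(0)|\ge r_n/2$. Along a subsequence, $\mu_n/r_n$ converges pointwise to a harmonic $\nu$. As $\int\nu\,dA=\pi\nu(0)/3\ne0$, we have $H_\nu\ne0$. By \eqref{eq:G}, $G_n^*G_n/r_n^2\to H_\nu^*H_\nu$ strongly, so $|H_\nu|$ has no spectrum in $(0,\eta/3)$. Take $M,a,m,x$ from Lemma~\ref{lem:linear}, and define $y$ by $y'=(z-a)x'$, $y(a)=0$.

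Let $x_n,y_n$ be the images of $x,y$ under the spectral projection of $|G_n|$ for $[0,\delta_n]$, normalized to vanish at $a$. These projections converge strongly to the projection onto $I_\nu$, and by Lemma~\ref{lem:Lp} they are uniformly bounded on some $L^p$, $p>2$. After lowering $p$, we have $x_n\to x$ and $y_n\to y$ in $W^{1,p}$. By \eqref{eq:tilde} and \eqref{eq:M},
\[
\frac{\tilde x_n-x_n}{r_n}\to(v+M)x'\ \text{ in }W^{1,p},\qquad
\|\tilde x_n-x_n\|_{H^{1/2}(\T)}=O(\delta_n),
\]
and likewise for $y_n$. The principal solution of the Beltrami equation is
\[
W_n=z+\cC(I-\mu_nS)^{-1}\mu_n=z+r_nv+o(r_n).
\]
Write $\tilde x_n=\hat x_n\circ W_n$ and $\tilde y_n=\hat y_n\circ W_n$. Then $\hat x_n$ and $\hat y_n$ are holomorphic, and they satisfy \eqref{eq:hat} locally uniformly in $\D$.

We claim that, uniformly for $|\zeta|\le\frac12\min_\T|x|$ and $1\le j\le m+1$,
\begin{equation}\label{eq:power}
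\sum_{\tilde x_n(q)=\zeta}\tilde y_n(q)^j-\sum_{x_n(z)=\zeta}y_n(z)^j=O(\delta_n).
\end{equation}
Indeed, by \eqref{eq:residue} the difference equals
\[
\frac1{2\pi i}\int_\T(\tilde y_n^j-y_n^j)\frac{dx_n}{x_n-\zeta}
+\omega\left(\tilde y_n^j,\ \log\Bigl(1+\frac{\tilde x_n-x_n}{x_n-\zeta}\Bigr)\right).
\]
The traces of $W^{1,p}$ form a Banach algebra of multipliers of $H^{1/2}(\T)$. The function $\tilde y_n^j-y_n^j$ and the logarithm are products of $\tilde y_n-y_n$ and $\tilde x_n-x_n$, respectively, with uniformly bounded elements of this algebra. This proves \eqref{eq:power}.

The only zero of $x$ in $\overline\D$ is $a$. In a local coordinate $t$ at $a$ we have $x=t^{m+1}$ and $y=c\,t^{m+2}(1+O(t))$ with $c\neq0$. So if $\gamma$ is a small circle about $a$ and $z$ is near $\gamma$, the fiber $x^{-1}(x(z))$ consists of $m+1$ simple points near $a$, at which $y$ takes distinct values.

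Near $\gamma$ define holomorphic maps $\psi_n\to\mathrm{id}$ by $\hat x_n\circ\psi_n=x_n$. By \eqref{eq:power} and Newton's identities, the two monic polynomials whose roots are the values of $y_n$ and of $\hat y_n$ on the fibers over $x_n(z)$ differ by $O(\delta_n)$. The roots of each are uniformly separated, so $\hat y_n\circ\psi_n=y_n+O(\delta_n)$ near $\gamma$. By Cauchy's estimates, $\hat s_n\circ\psi_n=s_n+O(\delta_n)$ on $\gamma$. A change of variables gives $\Delta_n(\Phi)=O(\delta_n)=o(r_n^3)$ for every polynomial $\Phi$. This contradicts Lemma~\ref{lem:local}, applied in the variable $z-a$.
\end{proof}

\section{The Ellipse}

We now prepare the analytic curves from which our domains will be assembled. The ellipse with exterior map $\zeta+k/\zeta$, $0<k<1$, has the positive eigenvalues $k^n$, $n\ge1$. We show that these can be moved independently of one another. The case $k=1/2$ will suffice.

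\begin{thm}\label{thm:ellipse}
Let $E$ be an ellipse with $k=1/2$, and let $\varepsilon>0$ be sufficiently small. For every real sequence with $|t_n|\le\varepsilon/(2n^2)$ there is a conformal map $g$ on a neighborhood of $\overline E$, whose difference quotients are $1+O(\varepsilon)$, such that the positive NP eigenvalues of $g(E)$ are exactly
\[
2^{-n}(1+t_n),\qquad n\ge1.
\]
\end{thm}
\begin{proof}
Put $z=\zeta+k^2/\zeta$. Up to similarity, $E$ is bounded by the image of $|\zeta|=\sqrt k$. Let $E_1\supset\overline E$ be the ellipse bounded by the image of $|\zeta|=1$. The Faber polynomials are $F_0=1$ and $F_n(z)=\zeta^n+k^{2n}\zeta^{-n}$. Their derivatives form an orthogonal basis of $L^2_a(E)$, with
\[
\|F_n'\|_2^2=\pi nk^n\theta_n^2,\qquad\theta_n^2=1-k^{2n}.
\]
On $\partial E$ the function $\overline{F_n}-k^nF_n$ is a multiple of $\zeta^{-n}$. It therefore equals $\cC(1_E\overline{F_n'})$ in $E$, and $T_EF_n'=k^nF_n'$.

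Let $\eta=(\eta_j)_{j\geq1}$ be a real sequence with $|\eta_j|\le\varepsilon j^{-3}$. Set $\eta_0=1$ and
\[
g=\sum_{j\ge0}(\eta_j-k^2\eta_{j+1})F_{2j+1}.
\]
We have
\begin{align*}
\frac{F_N(z)-F_N(z')}{z-z'}
&=\frac{\zeta^N-\zeta'^N}{\zeta-\zeta'}\sum_{i=0}^{N-1}\Bigl(\frac{k^2}{\zeta\zeta'}\Bigr)^i\\
&=\sum_{i\ge0}k^{2i}\sum_{m+n=N-1-2i}F_m(z)F_n(z'),
\end{align*}
as one sees by comparing the terms $\zeta^m\zeta'^n$ with $m,n\ge0$. Summation gives
\[
\frac{g(z)-g(z')}{z-z'}=\sum_{m+n\text{ even}}\eta_{(m+n)/2}F_m(z)F_n(z')=1+\Theta(z,z').
\]
The Fourier coefficients of $\Theta$ on $|\zeta|=|\zeta'|=1$ are $O(\varepsilon(1+|m|+|n|)^{-3})$. So $\Theta=O(\varepsilon)$ on $E_1\times E_1$, and $g$ is conformal on $E_1$. Double sequences which are $O((1+|m|+|n|)^{-3})$ form a Banach algebra under convolution. Hence $\log(1+\Theta)=\sum a_{mn}F_m(z)F_n(z')$, where for $m,n\ge1$
\[
a_{mn}=O(\varepsilon(m+n)^{-3}),\qquad a_{nn}=\eta_n+O(\varepsilon^2n^{-3}).
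\]

By \eqref{eq:cocycle}, the matrix of $T_{g(E)}$ in a suitable orthonormal basis $(e_n)$ is $D(I+A)D$, where $D=\operatorname{diag}(k^{n/2})$ and $A_{mn}=\sqrt{mn}\,\theta_m\theta_na_{mn}$. The matrix $A$ is real and symmetric, and $\|Ae_n\|^2=O(\varepsilon^2n^{-3})$. In particular $\|A\|=O(\varepsilon)$. By the min-max principle, the $n$th eigenvalue of $D(I+A)D$ is $\lambda_n=k^n(1+O(\varepsilon))$.

If $\xi$ is a corresponding eigenvector, then $u=D\xi$ solves $(I-\lambda_nD^{-2}+A)u=0$. Since $|1-\lambda_nk^{-m}|\ge1/4$ for $m\ne n$, the compression of this operator to $e_n^\perp$ has an inverse of norm at most $8$. Eliminating that component of $u$, we get $1-\lambda_nk^{-n}+A_{nn}=O(\|Ae_n\|^2)$. That is,
\[
k^{-n}\lambda_n=1+n\theta_n^2\eta_n+d_n(\eta),\qquad |d_n(\eta)|\le C\varepsilon^2n^{-2}.
\]

Give the convex set $\{|\eta_j|\le\varepsilon j^{-3}\}$ the product topology, in which it is compact. By dominated convergence, $A$ depends continuously on $\eta$ in the Hilbert--Schmidt norm, so each $d_n$ is continuous. Since $\theta_n^2\ge3/4$, the map
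\[
\eta\mapsto\left(\frac{t_n-d_n(\eta)}{n\theta_n^2}\right)_{n\ge1}
\]
takes this set into itself when $C\varepsilon\le1/4$. Schauder's theorem gives a fixed point, for which $\lambda_n=k^n(1+t_n)$.
\end{proof}

For an ellipse, $\lambda_2=\lambda_1^2$. One correction term improves this to the limit set by Theorem~\ref{thm:gap}.

\begin{lem}\label{lem:cubic}
For small $b>0$, the curve with exterior map $\Psi(\zeta)=\zeta+b\zeta^{-1}-\frac12b^2\zeta^{-3}$ has $\lambda_1=b+O(b^3)$ and $\lambda_2=O(b^3)$. Moreover $\lambda_1$ is continuous in $b$.
\end{lem}
\begin{proof}
With $u=1/\zeta$ and $v=1/\zeta'$ we have, uniformly for $|u|,|v|\le2$,
\begin{align*}
-\log\frac{\Psi(\zeta)-\Psi(\zeta')}{\zeta-\zeta'}
&=-\log\bigl(1-buv+\tfrac12b^2uv(u^2+uv+v^2)\bigr)\\
&=b\,(u-\tfrac12bu^3)(v-\tfrac12bv^3)+O(b^3).
\end{align*}
So the Grunsky matrix depends continuously on $b$ in the Hilbert--Schmidt norm, and it is within $O(b^3)$ of a matrix of rank one and norm $b+O(b^3)$.
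\end{proof}

\section{General Lipschitz domains}

We come to the description of the possible essential spectra. Call a set \emph{attainable} if it equals $\sigma_{\ess}(K)$ for a bounded Lipschitz domain whose boundary is connected and is analytic except at one point at most.

\begin{thm}\label{thm:main}
Let $\Sigma\subset(-1,1)$ be compact and nonempty.

\textup{(a)} The following are equivalent.
\begin{enumerate}
\item[(i)] $\Sigma=-\Sigma$, and either $\Sigma=\{0\}$ or $0$ is an accumulation point of $\Sigma$.
\item[(ii)] For some odd increasing homeomorphism $\vartheta$ of $[-1,1]$, the set $\vartheta(\Sigma)$ is attainable.
\item[(iii)] For some such $\vartheta$, the set $\vartheta(\Sigma)$ is the essential spectrum of the NP operator of a quasidisk.
\end{enumerate}

\textup{(b)} There is an absolute constant $C$ such that $\Sigma$ itself is attainable whenever $\Sigma=-\Sigma$ and
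\[
[0,\min(\rho^2,C\rho^3)]\subset\Sigma,\qquad\rho=\max\Sigma.
\]
This is false if $C\rho^3$ is replaced by any nonnegative function which is $o(\rho^3)$ as $\rho\to0$.
\end{thm}

Let $\Hp$ be the upper half-plane and let $\theta<\pi/2$. A \emph{$\theta$-block} is a function $\phi$ such that $\phi(z)-z$ is holomorphic on a neighborhood of $\overline\Hp\cup\{\infty\}$ in the sphere and vanishes at $\infty$, while $\phi'\neq0$ and $|\arg\phi'|\le\theta$ on $\overline\Hp$. As $\operatorname{Re}\phi'>0$, a block is univalent on a neighborhood of $\overline\Hp\cup\{\infty\}$. Hence
\begin{equation}\label{eq:kernel}
|l_\phi(z,\zeta)|\le C_\phi(1+|z|)^{-2}(1+|\zeta|)^{-2}
\end{equation}
on a slightly larger half-plane, and $L_\phi$ is a Hilbert--Schmidt operator on $L^2_a(\Hp)$. We write $\sigma(\phi)=\sigma(|L_\phi|)$.

\begin{lem}\label{lem:blocks}
For each of the following families there is $\theta<\pi/2$ such that every curve of the family is a M\"obius image of $\phi(\R\cup\{\infty\})$ for some $\theta$-block $\phi$: the ellipses with $0\le k\le\rho<1$; the curves of Theorem~\ref{thm:ellipse}; the curves of Lemma~\ref{lem:cubic}.
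\end{lem}
\begin{proof}
Let $\Psi$ map $\D$ or $\D_e$ conformally onto one side of an analytic Jordan curve. Send $1$ and $\Psi(1)$ to $\infty$ by M\"obius maps, and normalize. We obtain a map $\phi$ of $\Hp$ with all the required properties except perhaps the bound on $\arg\phi'$. At the point corresponding to $\zeta$,
\[
\phi'=\frac{\Psi'(\zeta)\Psi'(1)(\zeta-1)^2}{(\Psi(\zeta)-\Psi(1))^2}.
\]
It suffices to bound $\arg\phi'$ on $\R$, where it is the angle between the tangent of $\phi(\R)$ and its asymptote. The bound is thus the same for both sides of the curve.

For the maps of Lemma~\ref{lem:cubic}, $\phi'=1+O(b)$. For $\Psi=\zeta+k/\zeta$ and $\zeta=e^{it}$, we have $\phi'=(1-k)(1-k\zeta^{-2})(1-k\zeta^{-1})^{-2}$, so
\[
\operatorname{Re}\phi'=\frac{(1-k)^2(1+k+k^2-2k\cos t-k\cos2t)}{|1-k\zeta|^4}\ge\frac{(1-k)^4}{(1+k)^4}.
\]
Finally, composing the interior map of $E$ with the map $g$ of Theorem~\ref{thm:ellipse} multiplies $\phi'$ by $1+O(\varepsilon)$.
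\end{proof}

\begin{lem}\label{lem:glue}
If $\phi_1,\phi_2,\dots$ are $\theta$-blocks, then the closure of $\bigcup_j\pm\sigma(\phi_j)$ is attainable.
\end{lem}
\begin{proof}
We may assume that every block is repeated infinitely often. Fix $\varepsilon_j>0$ with $\theta'=\theta+2\sum\varepsilon_j<\pi/2$, and disjoint disks $B_j$ centered at $c_j=2^{-j}$. Put
\[
\phi_{j,s}(z)=c_j+s\,\phi_j\Bigl(\frac{z-c_j}s\Bigr),\qquad \Phi_0=z,\qquad\Phi_j=\Phi_{j-1}\circ\phi_{j,s_j}.
\]
We choose the scales $s_j$ inductively, so that each $\Phi_j$ is a $\theta'$-block. Once $\Phi_i$ is defined, we fix a compact spherical neighborhood $N_i$ of $\{t\in\R:|t|\ge c_i\}\cup\{\infty\}$ which contains no $c_j$ with $j>i$, and near which $\Phi_i-z$ is holomorphic.

As $s\to0$, we have $\phi_{j,s}-z\to0$ uniformly on $\overline\Hp$ and off any neighborhood of $c_j$. The derivative $\phi_{j,s}'$ remains bounded on $\overline\Hp$, and tends to $1$ uniformly off any such neighborhood. So the following conditions hold for sufficiently small $s_j$. Here $L_j=L_{\phi_{j,s_j}}$.
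\begin{enumerate}
\item $\Phi_j-z$ is holomorphic near $\overline\Hp\cup N_1\cup\dots\cup N_{j-1}$, and on this set $|\Phi_j-\Phi_{j-1}|\le\varepsilon_j$.
\item $|\log\Phi_j'-\log\Phi_{j-1}'-\log\phi_{j,s_j}'|\le\varepsilon_j$ on $\overline\Hp$, and $|\log\phi_{j,s_j}'|\le\varepsilon_j$ on $\overline\Hp\setminus B_j$.
\item $\|L_{\Phi_j}-L_{\Phi_{j-1}}-L_j\|\le\varepsilon_j$.
\item $\|L_j-L_j'\|\le2\varepsilon_j$ for an anti-linear symmetric operator $L_j'$ of finite rank. Its positive eigenvalues are the points of $\sigma(\phi_j)$ exceeding $\varepsilon_j$, and its range is orthogonal to those of $L_1',\dots,L_{j-1}'$.
\end{enumerate}
For (3), use the chain rule
\[
l_{\Phi\circ\phi}(z,\zeta)=l_\Phi(\phi(z),\phi(\zeta))\phi'(z)\phi'(\zeta)+l_\phi(z,\zeta),
\]
together with \eqref{eq:kernel} and dominated convergence in the Hilbert--Schmidt norm. For (4), note that the eigenvectors of $L_{\phi_{j,s}}$ are unitary dilates of those of $L_{\phi_j}$, and tend weakly to $0$ as $s\to0$. The finitely many which we retain can thus be orthonormalized against the earlier ranges with an arbitrarily small change.

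By (2), $|\arg\Phi_j'|\le\theta'$, which completes the induction. By (1) and (2), $\Phi_j$ converges uniformly on $\overline\Hp$ to a map $\Phi$, with $\Phi-z$ bounded, $\Phi'\neq0$ and $|\arg\Phi'|\le\theta'$ in $\Hp$. So $\Phi$ maps $\Hp$ conformally onto the region above a Lipschitz graph. It extends conformally across every boundary point except possibly $0$, and in particular across $\infty$. A M\"obius image $\Omega$ of $\Phi(\Hp)$ is therefore a bounded domain of the required kind, and $T_\Omega\cong L_\Phi$.

The operators $L_{\Phi_j}$ are contractions whose kernels converge pointwise, so they converge weakly to $L_\Phi$. By (3) and (4), $L_\Phi$ differs from the orthogonal sum $\bigoplus_jL_j'$ by a compact operator. Hence the nonzero part of $\sigma_{\ess}(|L_\Phi|)$ is that of the closure of $\bigcup_j\sigma(\phi_j)$. The point $0$ belongs to both sets, by Theorem~\ref{thm:disk}.
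\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (b). If $[0,\rho^2]\subset\Sigma$, then for every $k\in\Sigma\cap[0,\rho]$ the spectrum of the ellipse with parameter $k$ contains $k$ and is contained in $\Sigma$. Apply Lemmas~\ref{lem:blocks} and~\ref{lem:glue} to a dense sequence of such $k$.

By Lemma~\ref{lem:cubic}, there are $\rho_0,C_0>0$ such that every $\lambda\in(0,\rho_0]$ is the first eigenvalue of one of the curves considered there, all of whose other positive eigenvalues are at most $C_0\lambda^3$. Take $C=\max(C_0,1/\rho_0)$. If $C\rho^3<\rho^2$, then $\rho<\rho_0$, and we use these curves in place of the ellipses. The last assertion of (b) follows from Theorem~\ref{thm:gap}, applied to the sets $[-\delta,\delta]\cup\{\pm\rho\}$.

In (a), (ii) implies (iii) trivially. If a quasidisk has $\sigma_{\ess}(K)\ne\{0\}$, then by Lemma~\ref{lem:limits}(ii) this set contains the spectrum of a quasidisk which is not a disk. By Theorem~\ref{thm:disk} it accumulates at $0$. Since it is also symmetric, (iii) implies (i).

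Assume (i). The disk attains $\{0\}$. If $\Sigma$ contains a neighborhood of $0$, choose $\vartheta$ with $[0,\frac14]\subset\vartheta(\Sigma)\subset[-\frac12,\frac12]$ and apply (b).

In the remaining case both $\Sigma$ and its complement accumulate at $0$. Then $\Sigma\cap(0,1)$ is the union of nonempty compact sets $\Sigma_n$, $n\ge1$, which tend to $0$ and satisfy $\max\Sigma_{n+1}<\min\Sigma_n$. With $\varepsilon$ as in Theorem~\ref{thm:ellipse}, choose $\vartheta$ so that
\[
2^{-n}\in\vartheta(\Sigma_n)\subset\Bigl[2^{-n},\,2^{-n}\Bigl(1+\frac{\varepsilon}{2n^2}\Bigr)\Bigr].
\]
For $\lambda\in\vartheta(\Sigma_n)$, that theorem provides a curve whose positive eigenvalues are $\lambda$ and the numbers $2^{-m}$, $m\ne n$. All of these lie in $\vartheta(\Sigma)$. Letting $\lambda$ run through a dense sequence, we obtain (ii) from Lemmas~\ref{lem:blocks} and~\ref{lem:glue}.
\end{proof}

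\subsection{Final Remarks}
Theorem~\ref{thm:main} shows that if some nonzero polynomial in the NP operator of a quasidisk is compact, then the operator itself is compact. The point $0$ corresponds to the transmission problem with permittivity ratio $-1$. In those terms, Theorem~\ref{thm:disk} says that the circle is the only quasicircle on which this problem has a finite energy solution for all data satisfying the natural orthogonality conditions.

We have not obtained an exact description of the essential spectra inside the interval $|\lambda|\le C\rho^3$, where the homeomorphism $\vartheta$ hides metric constraints. For example, Theorem~\ref{thm:gap} rules out $\{0\}\cup\{\pm2^{-n!}:n\ge N\}$ for large $N$. The constant of that theorem comes from a compactness argument, and its dependence on $\eta$ is not effective. In particular, we do not know whether $\lambda_{n+1}\ge c\lambda_n^3$ holds for all $n$ and all smooth curves with an absolute constant.

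Both restrictions on the spectrum use the multiplicative structure of the kernel, which is special to the plane. Our methods do not decide whether the NP operator of a Lipschitz surface in $\R^3$ can have a finite essential spectrum other than $\{0\}$.

\end{document}
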